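\documentclass[12pt]{article}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\noindent{\bf \textit{Proof: }}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf An ordering lemma\\ and the $BV^s$ smoothing effect\\ for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of the $BV^s$ smoothing effect of Bourdarias, Gisclon and Junca for scalar conservation laws with a degenerate convex $C^1$ flux. We multiply two entropy inequalities, written at two different points, and integrate the product over a polyhedron. This yields the sharp Oleinik inequality, and the smoothing effect follows. The proof needs no representation formula, no approximation scheme and no theory of characteristics. With more factors, the same computation gives the $BV^s$ stability for every $C^1$ flux.
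\end{abstract}

\medskip
\noindent {\bf AMS Classification}: 35L65, 35B65, 26A45.

\medskip
\noindent {\bf Key words}: fractional bounded variation, entropy solution, degenerate convex flux, Oleinik inequality, interaction functional.

\section{Introduction}

Bounded entropy solutions of
\begin{equation}\label{scl}
\partial_t u+\partial_x f(u)=0,\qquad u(0,x)=u_0(x),
\end{equation}
become locally $BV$ at positive times when $f$ is uniformly convex (Lax \cite{Lax}, Oleinik \cite{Ol}). For a degenerate flux, Lions, Perthame and Tadmor \cite{LPT} conjectured the best fractional regularity. In the one-dimensional convex case, Jabin \cite{Ja} reached the conjectured exponent in the scale $W^{s,1}$. Bourdarias, Gisclon and Junca \cite[Theorem 4.1]{BGJ} then obtained the finer $BV^s$ regularity. This is the theorem that we prove again here.

The proof in \cite{BGJ} uses the Lax--Oleinik formula, extended to degenerate fluxes, and a $BV^s$ stability theorem obtained by front tracking. Castelli, Jabin and Junca \cite{CJJ} gave another proof, which is described in \cite{GJC} as the simplest one. It rests on the sharp Oleinik inequality (see Hoff \cite{Hoff}):
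\begin{equation}\label{ole}
f'(u(t,y))-f'(u(t,x))\le \frac{y-x}{t},\qquad x<y.
\end{equation}
The difficulty then lies in \eqref{ole}. The usual proofs of this inequality go through a representation formula, through approximate solutions and their convergence, or through generalized characteristics \cite{Da}.

We derive \eqref{ole} directly from the definition of an entropy solution. For two levels $k<l$, consider the densities $(k-u)^+$ and $(u-l)^+$.
\begin{itemize}
\item By the entropy inequalities, their mass can be lost but not created.
\item By convexity, the first moves with speed at most $f'(k)$ and the second with speed at least $f'(l)$.
\item Their product is zero, so they cannot pass through each other.
\end{itemize}
Thus, if the first is found to the left of the second at time $t$, they are at least $t(f'(l)-f'(k))$ apart. One application of the divergence theorem makes this rigorous (Lemma \ref{order}).

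The ideas involved have precedents. The functional $\iint_{x<y}A(t,x)D(t,y)\,dx\,dy$ is due to Varadhan. Golse and Perthame \cite{GP} used it to get the optimal Besov regularity of solutions with finite entropy production. Marconi \cite{Ma} proved a non-crossing property for the curves in the Lagrangian representations of the hypograph and the epigraph of a solution, and Ancona, Marconi and Talamini \cite[Section 5]{AMT} obtain an Oleinik-type inequality from such representations. Our contribution is to apply Varadhan's functional to disjointly supported semi-entropies, on a domain moving with their extreme speeds, so that no curve has to be constructed. The passage from \eqref{ole} to $BV^s$ is that of \cite{CJJ}, and the averaging argument for the time regularity goes back to Kruzhkov \cite{Kr}.

Section \ref{sdef} contains the definitions. Section \ref{sorder} proves the ordering lemma and, as a by-product which is not used afterwards, the stability theorem of \cite{BGJ}. Section \ref{ssmooth} proves the smoothing effect, using the lemma with only two factors. The only result we quote in the proofs is Kruzhkov's basic theorem.

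\section{$BV^s$ spaces and entropy solutions}\label{sdef}

\subsection{$BV^s$ spaces}

Throughout the paper, $0<s\le1$ and $p=1/s$.

\begin{definition}
For a real function $v$ on an interval $I$, set
$$
TV^s v\{I\}=\sup\ \sum_{i=1}^n|v(x_i)-v(x_{i-1})|^p,
$$
where the supremum runs over all finite sequences $x_0<\dots<x_n$ in $I$. We write $v\in BV^s(I)$ when it is finite. For a function defined almost everywhere, we take the infimum over its representatives.
\end{definition}

The following elementary bound is also in \cite{BGJ}.

\begin{lemma}\label{transl}
For any measurable $v$ on $\R$, any interval $I$ and $0<\eta\le h$,
$$
\int_I|v(x+\eta)-v(x)|^p\,dx\le h\ TV^s v\{I+[0,h]\}.
$$
\end{lemma}

\pr the left-hand side equals
$$
\int_0^\eta\sum_{m\in\Z,\ x+m\eta\in I}|v(x+(m+1)\eta)-v(x+m\eta)|^p\,dx,
$$
and for each $x$ the sum is at most $TV^s v\{I+[0,h]\}$.
\cqfd

\subsection{Entropy solutions}\label{sent}

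Let $f\in C^1(\R)$ and $|u_0|\le M$, with $M>0$. We set
$$
a=f',\qquad K=[-M,M],\qquad L=\max_K|a|.
$$

\begin{definition}
An entropy solution of \eqref{scl} is a bounded weak solution $u\in C([0,+\infty[,L^1_{loc}(\R))$, with $u(0,\cdot)=u_0$, such that for every $k\in\R$ and both choices of sign the pair
\begin{equation}\label{pair}
\rho=\big(\pm(u-k)\big)^+,\qquad j=\pm\,\mathbf 1_{\{\rho>0\}}\big(f(u)-f(k)\big)
\end{equation}
satisfies $\partial_t\rho+\partial_xj\le0$ in the sense of distributions on $]0,+\infty[\times\R$.
\end{definition}

This is Kruzhkov's definition: add the equation to his inequality for $|u-k|$, or subtract it, and divide by two. We recall his theorem (\cite{Kr}, see also \cite[Chapter 6]{Da}): \emph{the entropy solution exists, is unique and takes its values in $K$; if $u_0$ vanishes outside $[-R,R]$, then $u(t,\cdot)$ vanishes outside $[-R-Lt,R+Lt]$.}

By the mean value theorem, at each point the pair \eqref{pair} satisfies
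\begin{equation}\label{speed}
j=a(\xi)\,\rho\qquad\mbox{for some $\xi$ between $k$ and $u$.}
\end{equation}

For each $t>0$ we fix a representative of $u(t,\cdot)$. At a Lebesgue point, $u(t,x)$ is the Lebesgue value. At any other point, it is the upper limit of $u(t,x')$ as $x'\to x$ through Lebesgue points. Every pair $(x,u(t,x))$ is then a limit of such pairs at Lebesgue points. So it is enough to prove \eqref{ole}, or a bound on $TV^su(t,\cdot)\{\R\}$, at Lebesgue points.

\section{The ordering lemma and $BV^s$ stability}\label{sorder}

In this section $u$ is the entropy solution of \eqref{scl}, and $f$ need not be convex.

\subsection{The ordering lemma}

\begin{lemma}[Order is preserved backward in time]\label{order}~\\
Let $(\rho_i,j_i)$, $0\le i\le n$, be pairs of the form \eqref{pair}, and let $\alpha_i\le\beta_i$ be constants such that
$$
\alpha_i\rho_i\le j_i\le\beta_i\rho_i\quad(0\le i\le n),\qquad \rho_{i-1}\,\rho_i=0\quad(1\le i\le n).
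$$
Let $T>0$, and let $x_0<\dots<x_n$ be Lebesgue points of $u(T,\cdot)$ with $\rho_i(T,x_i)>0$ for all $i$. Then for every $\delta>0$ there are points $y_0<\dots<y_n$ such that, for all $i$,
$$
\rho_i(0,y_i)>0,\qquad \alpha_iT-\delta<x_i-y_i<\beta_iT+\delta.
$$
\end{lemma}

\pr mollify $\rho_i$ and $j_i$ in $(t,x)$ at scale $\eps$, with a nonnegative kernel which only uses later times. The resulting functions $\rho_i^\eps\ge0$ and $j_i^\eps$ are smooth for $t\ge0$ and uniformly bounded. Linear inequalities are preserved:
$$
\partial_t\rho_i^\eps+\partial_xj_i^\eps\le0,\qquad \alpha_i\rho_i^\eps\le j_i^\eps\le\beta_i\rho_i^\eps.
$$
Since $u$ is continuous in time, $\rho_i^\eps(t,\cdot)\to\rho_i(t,\cdot)$ in $L^1_{loc}$ for every $t\ge0$. For $y=(y_0,\dots,y_n)$, set
$$
P(t,y)=\prod_i\rho_i^\eps(t,y_i),\qquad J_i(t,y)=j_i^\eps(t,y_i)\prod_{m\ne i}\rho_m^\eps(t,y_m).
$$
The product rule gives $\partial_tP+\sum_i\partial_{y_i}J_i\le0$, and we have $\alpha_iP\le J_i\le\beta_iP$.

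Apply the divergence theorem on the bounded convex polyhedron $\{(t,y):0<t<T,\ y\in\Omega_t\}$, where
$$
\Omega_t=\big\{y_0<\dots<y_n:\ \alpha_i(T-t)-\delta<x_i-y_i<\beta_i(T-t)+\delta\ \mbox{ for all } i\big\}.
$$
Up to a positive constant factor, the outward flux of $(P,J_0,\dots,J_n)$ on the lateral faces is:
\begin{itemize}
\item $\beta_iP-J_i\ge0$ on the face $x_i-y_i=\beta_i(T-t)+\delta$;
\item $J_i-\alpha_iP\ge0$ on the face $x_i-y_i=\alpha_i(T-t)-\delta$;
\item $J_{i-1}-J_i$ on the face $y_{i-1}=y_i$, where $|J_{i-1}-J_i|\le C\,(\rho_{i-1}^\eps\rho_i^\eps)(t,y_i)$.
\end{itemize}
Hence, with a constant $C$ and a bounded interval $B$ independent of $\eps$,
$$
\int_{\Omega_T}P(T,y)\,dy\le\int_{\Omega_0}P(0,y)\,dy+C\sum_{i=1}^n\int_0^T\!\!\int_B\rho_{i-1}^\eps\rho_i^\eps\,dx\,dt.
$$
As $\eps\to0$ the last term tends to zero, because $\rho_{i-1}\rho_i=0$. We are left with
$$
\int_{\Omega_T}\prod_i\rho_i(T,y_i)\,dy\le\int_{\Omega_0}\prod_i\rho_i(0,y_i)\,dy.
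$$
The left-hand side is positive, since $\Omega_T$ is a neighborhood of $(x_0,\dots,x_n)$ and each $x_i$ is a Lebesgue point of $\rho_i(T,\cdot)$ with a positive value. So the integrand on the right is positive at some $y\in\Omega_0$, whichever representative of $u_0$ is used.
\cqfd

\subsection{$BV^s$ stability}

The next result is \cite[Theorem 3.1]{BGJ}.

\begin{theorem}\label{stab}
If $f\in C^1(\R)$ and $u_0\in BV^s(\R)$, then for all $t>0$
$$
TV^su(t,\cdot)\{\R\}\le TV^su_0\{\R\}.
$$
\end{theorem}

\pr let $x_0<\dots<x_n$ be Lebesgue points of $u(t,\cdot)$ and $v_i=u(t,x_i)$. Since $p\ge1$, merging two consecutive increments of the same sign does not decrease $\sum|v_i-v_{i-1}|^p$. We may therefore assume that there are alternating signs $e_0,\dots,e_n$ with $e_i(v_i-v_{i-1})>0$ for $i\ge1$.

For small $\gamma>0$, set $k_i=v_i-e_i\gamma\in K$ and $\rho_i=(e_i(u-k_i))^+$. Then
$$
e_i(k_i-k_{i-1})=|v_i-v_{i-1}|-2\gamma>0,
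$$
so that $\rho_{i-1}\rho_i=0$. By \eqref{speed}, Lemma \ref{order} applies with $\beta_i=-\alpha_i=L$. It gives $y_0<\dots<y_n$ with $e_i(u_0(y_i)-k_i)>0$, whence
$$
|u_0(y_i)-u_0(y_{i-1})|\ge|v_i-v_{i-1}|-2\gamma.
$$
Raise to the power $p$, sum over $i$ and let $\gamma\to0$.
\cqfd

\section{Smoothing effect for degenerate convex fluxes}\label{ssmooth}

\subsection{The sharp Oleinik inequality}

\begin{proposition}\label{pole}
If $a$ is nondecreasing on $K$, then \eqref{ole} holds for all $t>0$ and all $x<y$.
\end{proposition}

\pr let $x_0<x_1$ be Lebesgue points of $u(t,\cdot)$. If $u(t,x_0)\ge u(t,x_1)$ there is nothing to prove. Otherwise choose $u(t,x_0)<k<l<u(t,x_1)$ and take $\rho_0=(k-u)^+$, $\rho_1=(u-l)^+$. Their product is zero, and by \eqref{speed}
$$
-L\rho_0\le j_0\le a(k)\rho_0,\qquad a(l)\rho_1\le j_1\le L\rho_1.
$$
For every $\delta>0$, Lemma \ref{order} provides $y_0$ and $y_1$ such that
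$$
x_0-t\,a(k)-\delta<y_0<y_1<x_1-t\,a(l)+\delta.
$$
Thus $t(a(l)-a(k))\le x_1-x_0$. Let $k\to u(t,x_0)$ and $l\to u(t,x_1)$.
\cqfd

\subsection{Smoothing effect}

As in \cite{BGJ}, we call $p\ge1$ a degeneracy parameter of $f$ on $K$ if, for some $c>0$,
\begin{equation}\label{deg}
|a(v)-a(w)|\ge c\,|v-w|^p\qquad\mbox{for all } v,w\in K.
\end{equation}
Then $a$ is continuous and injective on $K$, hence strictly monotone.

\begin{theorem}[$BV^s$ smoothing effect]\label{main}~\\
Let $f\in C^1(\R)$ satisfy \eqref{deg}, let $s=1/p$ and $|u_0|\le M$. The entropy solution $u$ of \eqref{scl} has the following properties.
\begin{enumerate}
\item If $a$ is increasing on $K$, then for $t>0$ and $x<y$,
\begin{equation}\label{os}
u(t,y)-u(t,x)\le\Big(\frac{y-x}{c\,t}\Big)^s.
\end{equation}
If $a$ is decreasing on $K$, the same holds for $-u$.

\item For every $t>0$ we have $u(t,\cdot)\in BV^s_{loc}(\R)$. On a bounded interval $I$,
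\begin{equation}\label{loc}
TV^su(t,\cdot)\{I\}\le\frac2c\Big(\frac{|I|}{t}+L\Big).
\end{equation}

\item If $u_0$ vanishes outside $[-R,R]$, then for every $t>0$,
\begin{equation}\label{glob}
TV^su(t,\cdot)\{\R\}\le\frac2c\Big(\frac{2R}{t}+3L\Big)\le C\Big(1+\frac1t\Big).
\end{equation}

\item We have $u\in\mathrm{Lip}^s(]0,+\infty[,L^{1/s}_{loc}(\R))$: for each $t_0>0$ and each bounded interval $I$, there is a constant $C$ such that
\begin{equation}\label{time}
\|u(t,\cdot)-u(\tau,\cdot)\|_{L^{1/s}(I)}\le C\,|t-\tau|^s\qquad\mbox{for all } t,\tau\ge t_0.
\end{equation}
If $u_0$ is compactly supported, this also holds with $I=\R$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
In \cite{BGJ}, condition \eqref{os} is part of the description of the solution, which is identified there with Kruzhkov's. Here it is one of the conclusions.
\end{remark}

\begin{remark}\rm
The notation $\mathrm{Lip}^s(]0,+\infty[,\cdot)$ of \cite{BGJ} has to be read away from $t=0$, as in \eqref{time}. Indeed, for the Burgers flux and $s=1$, a constant independent of $t_0$ would give $|\int f(u_0)\varphi'\,dx|\le C\|\varphi\|_\infty$ for all test functions $\varphi$ supported in $I$. This forces $u_0^2\in BV_{loc}$, which fails for general bounded data.
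\end{remark}

\begin{remark}\rm
Lemma \ref{transl} and \eqref{loc} give $u(t,\cdot)\in W^{\sigma,1/s}_{loc}(\R)$ for all $0<\sigma<s$. This is the Sobolev form of the smoothing effect.
\end{remark}

\noindent{\bf \textit{Proof of Theorem \ref{main}: }} replacing $u$ by $-u$ and $f(v)$ by $-f(-v)$ if necessary, we may assume that $a$ is increasing on $K$.

\begin{enumerate}
\item If $u(t,y)>u(t,x)$, then \eqref{deg} and Proposition \ref{pole} give $c\,(u(t,y)-u(t,x))^p\le(y-x)/t$. Otherwise \eqref{os} is trivial.

\item Let $x_0<\dots<x_n$ be points of $I$ and $d_i=a(u(t,x_i))-a(u(t,x_{i-1}))$. We have $d_i^+\le(x_i-x_{i-1})/t$ by Proposition \ref{pole}, and $|\sum_i d_i|\le2L$ since this sum telescopes. By \eqref{deg},
$$
c\sum_i|u(t,x_i)-u(t,x_{i-1})|^p\le\sum_i|d_i|=2\sum_id_i^+-\sum_id_i\le\frac{2|I|}{t}+2L.
$$

\item The function $u(t,\cdot)$ vanishes outside $[-R-Lt,R+Lt]$, so its variation on $\R$ equals its variation on any neighborhood $I$ of this interval. Apply \eqref{loc} and let $|I|$ decrease to $2R+2Lt$.

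\item Let $t_0\le\tau<t$ and $h=t-\tau$, let $I$ be any interval, and set
$$
V=\sup_{\tau\le r\le t}TV^su(r,\cdot)\{I+[0,h]\},\qquad w(r,x)=\frac1h\int_0^hu(r,x+\eta)\,d\eta.
$$
Integrating \eqref{scl} over $[\tau,t]\times[x,x+h]$ gives, for almost every $x$,
$$
w(t,x)-w(\tau,x)=-\frac1h\int_\tau^t\big(f(u(r,x+h))-f(u(r,x))\big)\,dr.
$$
By Minkowski's inequality and Lemma \ref{transl}, for $\tau\le r\le t$,
$$
\|w(t)-w(\tau)\|_{L^p(I)}\le L\,(hV)^s,\qquad\|w(r)-u(r)\|_{L^p(I)}\le(hV)^s.
$$
Therefore $\|u(t)-u(\tau)\|_{L^p(I)}\le(L+2)\,V^sh^s$.

If $u_0$ is compactly supported and $I=\R$, then \eqref{glob} bounds $V$ independently of $t,\tau\ge t_0$. If $I$ is bounded, \eqref{loc} does the same for $h\le1$, while for $h>1$ we simply have $\|u(t)-u(\tau)\|_{L^p(I)}\le2M|I|^s\le2M|I|^sh^s$.
\cqfd
\end{enumerate}

\end{document}
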